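# Gaussian multiple access with feedback: the correct information–energy region for two users, and exact capacities for K users with unequal powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belhadj Amor, Perlaza, Krikidis and Poor stated a formula for the information–energy capacity region of the two-user Gaussian multiple-access channel with feedback. We show that their region is too large, and we determine the true region. For $K\ge3$ users we prove a closed-form outer bound and construct codes that meet it. This gives the whole trade-off between sum rate and energy for symmetric channels. It also gives the feedback sum capacity on open sets of unequal powers, which is new even without an energy constraint. At high SNR the sum-rate bound is tight when the fourth roots of the powers satisfy the strict polygon inequality, and it is not tight when they satisfy the reverse strict inequality.

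## 1. Model and previous results

There are $K\ge2$ users. The receiver and the energy harvester observe, respectively,

$$Y_t=\sum_jX_{j,t}+Z_t,\qquad Y'_t=\sum_j\eta_jX_{j,t}+Q_t .$$

Here $\eta_j\ge0$, and the pairs $(Z_t,Q_t)$ are i.i.d. with standard normal marginals. The messages $W_j$ are independent and uniform. The input $X_{j,t}$ is a function of $W_j$, of $Y^{t-1}$, and of independent randomness $\Omega$ known to the users and the receiver. The power constraints are $\frac1n\sum_t\mathbb EX_{j,t}^2\le P_j$, with $P_j>0$. In the notation of [1], $\mathrm{SNR}_{1j}=P_j$ and $\mathrm{SNR}_{2j}=\eta_j^2P_j$.

A tuple $(R_1,\dots,R_K,B)$ is achievable if, along a sequence of codes with these rates, the error probability tends to zero and $\Pr\{\frac1n\sum_tY_t'^2<B-\epsilon\}\to0$ for every $\epsilon>0$. Let $\mathcal E$ be the closure of the achievable set. Rates are in nats, and we write

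$$R=\sum_jR_j,\qquad \kappa_j=e^{-R_j},\quad \kappa=e^{-R},\qquad V_j=e^{2R_j},\quad V=e^{2R}.$$

The slice $B=0$ of $\mathcal E$ is the ordinary feedback capacity region $\mathcal C$, with sum capacity $C_{\rm sum}$. Let $B^*(R)$ be the largest energy rate in $\mathcal E$ at sum rate $R$.

**With an energy constraint.** Theorem 1 of [1] asserts that, for $K=2$, $\mathcal E$ is the union over $0\le p_j\le P_j$ and $0\le\rho\le1$ of the nonnegative triples satisfying

$$\begin{aligned}
R_j&\le\tfrac12\log\big(1+p_j(1-\rho^2)\big),\qquad j=1,2,\\
R&\le\tfrac12\log\big(1+p_1+p_2+2\rho\sqrt{p_1p_2}\big),\\
B&\le1+\eta_1^2P_1+\eta_2^2P_2+2\eta_1\eta_2\Big(\rho\sqrt{p_1p_2}+\sqrt{(P_1-p_1)(P_2-p_2)}\Big).
\end{aligned}\tag{1}$$

The $K$-user region without feedback is given in [2].

**Without an energy constraint.** Ozarow [3] found $\mathcal C$ for $K=2$. For $K\ge3$ and equal powers, Kramer [4] gave a code that is sum-rate optimal among linear codes [6], and Sula, Gastpar and Kramer [5] proved it optimal among all codes. Their converse uses the dependence-balance idea of Hekstra and Willems [7]. General dependence-balance bounds, with Gaussian optimality, are in [5, 8].

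For $K\ge3$ and unequal powers the sum capacity is unknown in general [9]. I know of no earlier result that determines it on an open set of powers.

## 2. New results

### Two users

**Theorem 1.** For $K=2$, $\mathcal E$ is the union of the sets (1) over those $0\le p_j\le P_j$ and $0\le\rho\le1$ that satisfy

$$1+p_1+p_2+2\rho\sqrt{p_1p_2}\le\big(1+p_1(1-\rho^2)\big)\big(1+p_2(1-\rho^2)\big).\tag{2}$$

Whenever $\eta_1\eta_2>0$, this is strictly smaller than the region asserted in [1].

For example, let all four SNRs equal $10$ and let $B=39$. The formula of [1] gives sum rate $\log2.9\approx1.065$. By Theorem 4(i) below, the true value is $\operatorname{arsinh}1\approx0.881$.

The gap in [1] is in the last paragraph of its Appendix A.1. When (2) fails, that paragraph obtains the individual rates only with reduced information powers.

### Any number of users

In Theorems 2–4 we assume $\eta_1=\dots=\eta_K=\eta>0$, which includes a harvester located at the receiver. This assumption is irrelevant to the statements about $\mathcal C$ and $C_{\rm sum}$.

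**Theorem 2.** Every point of $\mathcal E$ with $R>0$ satisfies, for all $b_j>0$ with $\sum_jb_j=1$,

$$\sum_j\frac{P_j}{b_j}-\Big(\frac{B-1}{\eta^2}-V+1\Big)^+\ \ge\ \frac{4\sinh^2R}{\sum_jb_j(1-\kappa_j^2)} .\tag{3}$$

In particular, every point of $\mathcal C$ satisfies

$$2\sinh R\le\sum_j\sqrt{P_j(1-e^{-2R_j})}.\tag{4}$$

Let $\bar C(P)$ be the largest sum rate allowed by (4). These bounds are of dependence-balance type, and I do not claim that (4) is stronger than the bounds of [5, 8]. The main advance for $K\ge3$ is that they can be attained.

Call $\gamma\in(0,\infty)^K$ *balanced* for the given rates if $\sum_j\gamma_j\sinh R_j=\sinh R$. For such $\gamma$ put

$$A=\sum_j\gamma_j\kappa_j-\kappa .$$

**Theorem 3.** Let $K\ge3$, $R_j>0$ and $\tau\ge0$. Put $w_j=\sqrt{P_j/(1-\kappa_j^2+\tau)}$ and $\gamma_j=w_j\kappa_j$. Suppose that $\gamma$ is balanced and that one of the following holds.

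- **(a)** For some $c>0$, $\ \sum_j|\gamma_j/c-1|\,(1+\kappa_j)(1+\kappa/\kappa_j)<\prod_j(1-\kappa_j)$.
- **(b)** $K=3$ and $2\max_j\gamma_j<\sum_j\gamma_j+1-A$.
- **(c)** For some $\delta>0$ and all $j$, $\ \delta\le\gamma_j/\sum_i\gamma_i\le\frac12-\delta$ and $R_j\ge r_0$. Here $r_0$ is a finite constant depending only on $K$ and $\delta$.

Then $(R_1,\dots,R_K,B)\in\mathcal E$ for

$$B=1+\eta^2\Big(V-1+\tau\big(\textstyle\sum_jw_j\big)^2\Big),$$

and this point satisfies (3) with equality for $b\propto w$.

Conversely, if $\tau=0$, $\gamma$ is balanced and $(R_j)\in\mathcal C$, then $2\max_j\gamma_j\le\sum_j\gamma_j+1+A$.

For sum rates, the relevant parameters are solutions $\nu>0$, $\tau\ge0$, $V_j>1$ of

$$P_j=\nu^2V_j\big((1+\tau)V_j-1\big),\qquad \nu\sum_j(V_j-1)=2\sinh R,\qquad \prod_jV_j=e^{2R}.\tag{5}$$

**Theorem 4.**

**(i) Equal powers.** If $K\ge2$ and all $P_j=P$, then for $0<R\le C_{\rm sum}=\bar C$,

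$$B^*(R)=1+\eta^2\Big(K^2P+e^{2R}-1-\frac{4\sinh^2R}{1-e^{-2R/K}}\Big).$$

For $K=2$ this equals $1+\eta^2(4P-2\sinh R)$.

In the remaining parts, $K\ge3$.

**(ii) Arbitrary powers.** For every power vector, a nonempty relatively open part of the hypersurface of equality in (4) lies on the boundary of $\mathcal C$.

**(iii) Sum capacity at every SNR.** $C_{\rm sum}=\bar C(P)$ on an open subset of $(0,\infty)^K$ that contains every equal-power vector.

**(iv) A sharp threshold at high SNR.** Fix $\pi\in(0,\infty)^K$ and let $P=s\pi$.

If $2\max_j\pi_j^{1/4}<\sum_j\pi_j^{1/4}$, then $C_{\rm sum}=\bar C(P)$ for all large $s$. Moreover, there is $R_0(\pi)$ such that, whenever $R_0\le R\le\bar C(P)$, system (5) has a solution and

$$B^*(R)=1+\eta^2\Big(e^{2R}-1+\tau\nu^2\big(\textstyle\sum_jV_j\big)^2\Big).\tag{6}$$

If $2\max_j\pi_j^{1/4}>\sum_j\pi_j^{1/4}$, then $C_{\rm sum}<\bar C(P)$ for all large $s$.

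As a concrete case, three users with powers $(289/27,\ 578/9,\ 578/9)$, in ratio $1:6:6$, have feedback sum capacity exactly $\log18$. This is checked in Section 7.

The full region for $K\ge3$ is not determined here.

**Origins of the methods.** The converse transports the output to a Gaussian, a device also used in Rioul's proof of the entropy power inequality [10]. The codes combine the Cover–Pombra form [11] with the control viewpoint of [12, 6]. Their filters are obtained from distinguished varieties, a notion from [13].

## 3. The converse

Let $R>0$, let $\gamma$ be balanced, and put $\theta_j=\gamma_j\kappa/\kappa_j$. Balance is equivalent to $\sum_j\theta_j(1-\kappa_j^2)=1-\kappa^2$. It implies

$$\sum_j\theta_j=1+\kappa A,\qquad A>0,\qquad \sum_j\gamma_j\ge1+A.\tag{7}$$

The identity is a rearrangement of balance. Next, $1-\kappa_j^2\le1-\kappa^2$ for all $j$, strictly for some $j$, so $\sum_j\theta_j>1$ and $A>0$. Finally, balance reads

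$$\sum_j\gamma_j(1-\kappa_j)(1+1/\kappa_j)=(1-\kappa)(1+1/\kappa).$$

Since $\kappa_j\ge\kappa$, we get $\sum_j\gamma_j(1-\kappa_j)\ge1-\kappa$, which is the last claim in (7). That inequality is strict if all $R_j>0$.

**Lemma 5.** For every point of $\mathcal E$ there is a matrix $M\succeq0$ with $M_{jj}\le P_j$ and $B\le1+\sum_{i,j}\eta_i\eta_jM_{ij}$ that has the following properties. Let $(X_j)$ have second-moment matrix $M$, and put $X=\sum_jX_j$.

1. $\mathbb EX^2\ge V-1$, and $\mathbb E(X-cX_j)^2\ge V/V_j-1$ for all $j$ and all real $c$.
2. Let $R>0$, let $\gamma$ be balanced, and let $0<b_j<\theta_j$ with $\sum_jb_j=1$. Put $d_j=(V-V/V_j)(\theta_j-b_j)^2+(V/V_j-1)b_j^2$. Then
$$\sum_j\frac{\mathbb E(X_j-b_jX)^2-d_j}{\theta_j-b_j}\ge0.\tag{8}$$
3. Equality in (8) implies $2\max_j\gamma_j\le\sum_j\gamma_j+1+A$.

*Proof.* By Markov's inequality and a diagonal argument, there are codes whose rates tend to $(R_j)$, whose error probability tends to zero, and whose mean harvested energy has lower limit at least $B$.

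Let $t$ be a uniform time index, put $T=(t,\Omega,Y^{t-1})$, and drop $t$ from the other symbols. Pass to a subsequence along which $(\mathbb EX_iX_j)$ converges, and call the limit $M$. In the rest of the proof, expectations refer to these codes.

Mutual information is at most the message entropy, and by Fano's inequality it is asymptotically at least that. The chain rule therefore gives

$$h(Y|T)-h(Z)\to R,\qquad h(Y|T,W_j)-h(Z)\to R-R_j.\tag{9}$$

Since $X_j$ is a function of $(T,W_j)$, part 1 follows from the Gaussian maximum-entropy bound.

*Transport to a Gaussian.* Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Given $T$, the output $Y$ is a finite Gaussian mixture, with distribution function $F_T$ and density $f_T$. Define

$$\varphi_T=\Phi^{-1}\circ F_T,\qquad G=\varphi_T(Y),\qquad \Lambda=\varphi_T'(Y)=f_T(Y)/\phi(G).$$

Then $G$ is standard normal given $T$. The function $J=\phi\circ\Phi^{-1}$ is concave, because $J''=-1/J$. Hence

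$$f_T(y)=\mathbb E\big[J(\Phi(y-X))\,\big|\,T\big]\le J(F_T(y)),$$

which says that $\Lambda\le1$. Together with a change of variables in (9) and Gaussian integration by parts, this gives

$$0<\Lambda\le1,\qquad \mathbb E\log\Lambda\to\log\kappa,\qquad \mathbb E[GZ]=\mathbb E\Lambda.\tag{10}$$

*One entropy bound for each user.* Put $a_j=(\theta_j-b_j)/\kappa>0$, so that $\sum_ja_j=A$. Put $D_j=X_j-b_jX$ and

$$\Delta_j=a_jG+b_jY-X_j=a_jG+b_jZ-D_j .$$

Given $(T,W_j)$, the variable $\Delta_j$ is an increasing function of $Y$ with derivative $b_j+a_j\Lambda$. Thus

$$h(\Delta_j|T,W_j)=h(Y|T,W_j)+\mathbb E\log(b_j+a_j\Lambda).$$

Now use maximum entropy, (9), and $\gamma_j=\theta_je^{R-R_j}$. We obtain

$$\mathbb E\Delta_j^2\ge\gamma_j^2e^{2y_j}\ge\gamma_j^2(1+2y_j),\qquad y_j=\mathbb E\log\frac{b_j+a_j\Lambda}{\theta_j}+o(1).\tag{11}$$

On the other hand, $\sum_jD_j=0$ and $\mathbb E[ZD_j]=0$. So (10) gives

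$$\sum_j\frac{\mathbb E\Delta_j^2}{a_j}=\sum_j\frac{a_j^2+b_j^2+\mathbb ED_j^2}{a_j}+2\,\mathbb E\Lambda .$$

Combining this with (11),

$$\sum_j\frac{\mathbb ED_j^2}{a_j}\ge\sum_j\frac{\gamma_j^2-a_j^2-b_j^2}{a_j}+2\,\mathbb E\psi(\Lambda)+o(1),\tag{12}$$

where

$$\psi(x)=\sum_j\frac{\gamma_j^2}{a_j}\log\frac{b_j+a_jx}{\theta_j}-x .$$

*A pointwise inequality.* The function

$$\chi(x)=x\psi'(x)=\sum_j\frac{\gamma_j^2x}{b_j+a_jx}-x$$

is concave, and $\chi(\kappa)=A$. By Cauchy–Schwarz and (7),

$$\chi(1)\ge\frac{(\sum_j\gamma_j)^2}{1+A}-1\ge A.$$

Concavity then forces $\chi\ge A$ on $[\kappa,1]$ and $\chi\le A$ on $(0,\kappa]$. Integrating from $\kappa$,

$$\psi(x)\ge-\kappa+A\log(x/\kappa)\qquad(0<x\le1).$$

By (10), $\mathbb E\psi(\Lambda)\ge-\kappa+o(1)$.

From $\gamma_j=\kappa_j(a_j+b_j/\kappa)$ we get $\gamma_j^2-a_j^2-b_j^2-d_j=2a_j(\gamma_j\kappa_j-a_j)$. Also $\sum_j(\gamma_j\kappa_j-a_j)=\kappa$. The right side of (12) is therefore at least $\sum_jd_j/a_j+o(1)$, which proves (8).

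*Equality.* If equality holds in (8), both inequalities in (11) are asymptotically tight for every $j$. Then $y_j\to0$ and $\|\Delta_j\|_2\to\gamma_j$. The sum $\sum_j\Delta_j=AG+Z$ has $L^2$ norm at most $A+1$, so the triangle inequality gives part 3. ∎

**Proof of Theorem 2.** Put $\Theta=(1-\kappa^2)/\sum_jb_j(1-\kappa_j^2)$, which exceeds $1$. The choice $\theta_j=\Theta b_j$ defines a balanced $\gamma$, and $\sum_jd_j/b_j=(\Theta-1)(V-1)$. So (8) becomes

$$\sum_j\frac{M_{jj}}{b_j}-\big(\mathbb EX^2-V+1\big)\ \ge\ \Theta(V-1)=\frac{4\sinh^2R}{\sum_jb_j(1-\kappa_j^2)}.\tag{13}$$

Since $M_{jj}\le P_j$ and $\mathbb EX^2\ge\max\{V-1,(B-1)/\eta^2\}$, this gives (3). For (4), take $b_j\propto\sqrt{P_j/(1-\kappa_j^2+\epsilon)}$ and let $\epsilon\downarrow0$. ∎

## 4. Codes from inner functions

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. A bounded analytic function on $\mathbb D$ is *inner* if its radial limits have modulus one almost everywhere. Inner products below are those of $H^2$.

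**Lemma 6.** Let $U_1,\dots,U_K$ be inner with $U_j(0)=\kappa_j\in(0,1)$, and put $U=\prod_jU_j$. Suppose that

$$H_j\in(U/U_j)H^\infty,\qquad H_j(0)=0,\qquad 1+\sum_jH_j=U/\kappa.\tag{14}$$

Put $\Sigma_{ij}=\operatorname{Re}\langle H_i,H_j\rangle$. If $\Sigma_{jj}\le P_j$ for all $j$, then $(R_1,\dots,R_K,B)\in\mathcal E$ for

$$B=1+\sum_{i,j}\eta_i\eta_j\Sigma_{ij}+\Big(\sum_j\eta_j\sqrt{P_j-\Sigma_{jj}}\Big)^2.\tag{15}$$

*Proof.* Treat two real channel uses as one complex use, scaled so that the noise has unit variance. For a power series $f$, let $L(f)$ be the $n\times n$ lower triangular Toeplitz matrix of its coefficients. Then $L(fg)=L(f)L(g)$, and $\|L(f)\|\le\|f\|_\infty$ when $f$ is bounded.

Let $\Xi_j\in\mathbb C^n$ be independent standard complex Gaussian vectors, and let $\epsilon>0$. In a block of $n$ complex uses, user $j$ sends

$$X_j=\epsilon L(1/U_j)\,\Xi_j+L(\kappa H_j/U)\,Y .$$

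The feedback term is strictly causal because $H_j(0)=0$.

*Powers.* Solving the feedback loop with (14) gives

$$Y=L(U/\kappa)\Big(Z+\epsilon\sum_iL(1/U_i)\Xi_i\Big),$$

$$X_j=L(H_j)Z+\epsilon\sum_{i\ne j}L(H_j/U_i)\Xi_i+\epsilon L\big((1+H_j)/U_j\big)\Xi_j .$$

Every function in the last line is bounded. For the final one, this holds because $1+H_j=U/\kappa-\sum_{i\ne j}H_i$ is divisible by $U_j$. As $n\to\infty$, the time-averaged covariance of the real inputs therefore tends to $\Sigma+O(\epsilon^2)$.

*Rates.* For a nonempty set $S$ of users, write $U_S=\prod_{j\in S}U_j$. Since $\det L(U_S)=\prod_{j\in S}\kappa_j^n$,

$$I(\Xi_S;Y\,|\,\Xi_{S^c})=2n\sum_{j\in S}R_j+\log\det N,$$

where

$$N=L(U_S)L(U_S)^*+\epsilon^2\sum_{j\in S}L(U_S/U_j)L(U_S/U_j)^* .$$

By (14), we can write $1=U_Sg_0+\sum_{j\in S}(U_S/U_j)g_j$ with all $g_j\in H^\infty$. Apply $L(\cdot)^*$ to this identity, evaluate on a vector, and use Cauchy–Schwarz. This gives $N\succeq cI$ for some $c\in(0,1]$ that does not depend on $n$.

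Let $\sigma_i\le1$ be the singular values of $L(U_S)$. The correspondingly ordered eigenvalues of $N$ are at least $\max(c,\sigma_i^2)$. Using $\log x\ge1-1/x$,

$$\log\det N\ge-\frac1c\sum_i(1-\sigma_i^2)=-\frac1c\big(n-\|L(U_S)\|_F^2\big)=-o(n).$$

The last step holds because $\|U_S\|_2=1$. So, per real use, each of these mutual informations is at least $\sum_{j\in S}R_j-o(1)$.

*Outer code and energy.* Repeat the block independently. This creates a memoryless multiple-access channel with inputs $\Xi_j$, to which the usual random Gaussian coding theorem applies.

User $j$ also adds the constant $\sqrt{P_j-\Sigma_{jj}}$ to each real input. The users and the receiver subtract these constants from $Y$. A small fraction of silent time makes the power constraints strict.

By the law of large numbers over blocks, the empirical powers and the harvested energy converge in $L^1$ to their means. Hence some deterministic codebooks meet the power constraints and have small error and outage probabilities. Take $n$ large, and let $\epsilon$ and the silent fraction tend to zero. This gives the stated rates and (15). ∎

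## 5. Proof of Theorem 1

### A family of covariance matrices

Assume $R_1,R_2>0$. The vector $\gamma_1=\gamma_2=\gamma:=(1+\kappa)/(\kappa_1+\kappa_2)$ is balanced. For it, $\theta_1=\gamma\kappa_2<1$, $\theta_2=\gamma\kappa_1<1$ and $\theta_1+\theta_2=1+\kappa$.

For $\{i,j\}=\{1,2\}$, let $\Sigma^{j,\theta}$ be the covariance matrix of

$$X_j=\theta\xi,\qquad X_i=(1-\theta)\xi+\zeta,$$

where $\xi$ and $\zeta$ are uncorrelated, with variances $V-V_i$ and $V_i-1$.

To a second-moment matrix $M$ associate the quadratic $d_M(b)=\mathbb E(X_1-bX)^2$. Then $M\succeq\Sigma$ if and only if $d_M\ge d_\Sigma$ on $\mathbb R$. The quadratics of $\Sigma^{1,\theta}$ and $\Sigma^{2,\theta}$ are

$$\begin{aligned}q_{1,\theta}(b)&=(V-V_2)(\theta-b)^2+(V_2-1)b^2,\\ q_{2,\theta}(b)&=(V-V_1)(\theta-1+b)^2+(V_1-1)(1-b)^2.\end{aligned}$$

We have $q_{1,\theta_1}=q_{2,\theta_2}=:q_*$. Indeed, both have leading coefficient $V-1$, and their linear coefficients agree by balance. At $b=\theta_1$ both equal $\gamma^2(1-\kappa_2^2)$, by the identities

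$$1-\theta_1=\frac{\kappa_1(1-\kappa_2^2)}{\kappa_1+\kappa_2},\qquad \gamma^2-1=\frac{(1-\kappa_1^2)(1-\kappa_2^2)}{(\kappa_1+\kappa_2)^2}.$$

Define the continuously differentiable function

$$\ell(b)=\begin{cases}(V_1-1)(1-b)^2,&b\le1-\theta_2,\\ q_*(b),&1-\theta_2\le b\le\theta_1,\\ (V_2-1)b^2,&b\ge\theta_1.\end{cases}$$

**Claim.** Suppose $M_{jj}\le P_j$, $\mathbb EX^2\ge V-1$ and $d_M\ge\ell$. Then there are $j$ and $\theta\in[\theta_j,1]$ such that $\Sigma=\Sigma^{j,\theta}$ satisfies $\Sigma_{ii}\le P_i$ for $i=1,2$, and

$$M_{12}\le\Sigma_{12}+\sqrt{(P_1-\Sigma_{11})(P_2-\Sigma_{22})}.\tag{16}$$

*Proof.* Subtract $(V-1)b^2$ from both $d_M$ and $\ell$. The first function becomes convex. The second becomes concave, with slopes covering $\mathbb R$. An affine function separates them, and we may lower it until it is tangent to the concave one.

These tangents are exactly the functions $q_{j,\theta}(b)-(V-1)b^2$ with $\theta\ge\theta_j$. Hence $M\succeq\Sigma^{j,\theta}$ for some such $j$ and $\theta$, which gives the required inequalities. If $\theta>1$, replace it by $1$. This lowers both diagonal entries and raises the off-diagonal entry, so the inequalities persist. ∎

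### Converse

Take $M$ from Lemma 5. Part 1 gives $d_M\ge\ell$ on the two outer intervals. Inequality (8), with $(b_1,b_2)=(b,1-b)$, gives it on the middle interval. So the Claim applies, say with $j=2$.

Let $p_1,p_2$ be the variances of $\Sigma^{2,\theta}$, and let $\rho\ge0$ be its correlation coefficient. Then

$$1+p_1+p_2+2\rho\sqrt{p_1p_2}=V,\qquad p_1(1-\rho^2)=V_1-1 .$$

The quantity $p_2(1-\rho^2)=(V_1-1)p_2/p_1$ increases with $\theta\in[\theta_2,1]$. At $\theta_2$ it equals $V_2-1$, because $\Sigma^{2,\theta_2}=\Sigma^{1,\theta_1}$. This proves (2) and the rate bounds in (1). The energy bound follows from (16).

If a rate is zero, say $R_2=0$, then part 1 of Lemma 5 gives $M\succeq\operatorname{diag}(V_1-1,0)$. In that case take $p_1=V_1-1$ and $p_2=\rho=0$.

### Achievability

If $p_1p_2=0$, a single-user Gaussian code with added constants suffices. Otherwise, (2) lets us raise the rates until the sum-rate bound in (1) is tight. Both rates are then positive.

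Let $N$ be the covariance matrix with variances $p_1,p_2$ and correlation $\rho$. The individual rate bounds give $d_N\ge\ell$ on the outer intervals. Since $d_N-q_*$ is affine, the same holds on the middle interval.

Apply the Claim to $M=N+vv^{\mathsf T}$, where $v_j=\sqrt{P_j-p_j}$. By (15), (16) and symmetry, it remains to realize $\Sigma^{2,\theta}$ in Lemma 6 for each $\theta\in[\theta_2,1]$.

Since $\kappa_1/\theta\in[\kappa_1,1/\gamma]$, there is $y\in[0,1]$ with $(\kappa_1+y\kappa_2)/(1+y\kappa)=\kappa_1/\theta$. Define the inner functions

$$U_2=\frac{\kappa_2+z}{1+\kappa_2z},\qquad m=\frac{y+U_2}{1+yU_2},\qquad U_1=\frac{\kappa_1-zm}{1-\kappa_1zm}.$$

They satisfy $U_j(0)=\kappa_j$ and $U_1(-\kappa_2)=\kappa_1/\theta$.

The functions $\xi=U/\kappa-U_1/\kappa_1$ and $\zeta=U_1/\kappa_1-1$ vanish at $0$ and are orthogonal. Their squared norms are $V-V_1$ and $V_1-1$. Put $H_2=\theta\xi$ and $H_1=(1-\theta)\xi+\zeta$. Then $U_1$ divides $H_2$. Also $H_1(-\kappa_2)=0$, so $U_2$ divides $H_1$. Thus (14) holds, with Gram matrix $\Sigma^{2,\theta}$.

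### Strict inclusion

Take $p_j=P_j$, and take $\rho<1$ so close to $1$ that (2) fails. Consider the point at which the individual rate bounds and the energy bound in (1) are tight. It belongs to the region of [1].

Suppose it belonged to $\mathcal E$. Let $N$ be the covariance matrix of parameters satisfying (1) and (2) for this point. As above, let $M=N+vv^{\mathsf T}$ have diagonal $(P_1,P_2)$. The energy bound forces the correlation of $M$ to be at least $\rho$. Therefore

$$(M^{-1})_{jj}\ge\frac1{V_j-1}\ge(N^{-1})_{jj}.$$

But $N^{-1}\succeq M^{-1}$, so $N=M$. This matrix violates (2), a contradiction. ∎

## 6. Inner functions for K ≥ 3

**Proposition 7.** Let all $R_j>0$, and let $\gamma$ be balanced and satisfy (a), (b) or (c). Then there are inner functions $U_j$ with $U_j(0)=\kappa_j$ such that

$$\sum_j\gamma_j\,U/U_j=1+AU,\qquad U=\prod_jU_j.\tag{17}$$

### 6.1 Reduction to an algebraic set

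For $u\in\mathbb C^K$, write $u^S=\prod_{j\in S}u_j$ and $\lambda=\prod_ju_j$. Put $u_*=(\kappa_1,\dots,\kappa_K)$.

For the nonempty proper subsets $S$ of users, choose real weights with $m_S=m_{S^c}$ and $m_{\{j\}}=\gamma_j/c$, where $c>0$. For $1\le k\le K-1$ define

$$f_k(u)=\sum_{|S|=k}m_Su^S,\qquad \alpha_k=\frac{f_k(u_*)-\kappa f_{K-k}(u_*)}{1-\kappa^2},$$

and set

$$\mathcal V=\{u\in\mathbb C^K:\ f_k(u)=\alpha_k+\alpha_{K-k}\lambda\ \text{ for }1\le k\le K-1\}.$$

Then $u_*\in\mathcal V$. Balance gives $\alpha_{K-1}=1/c$ and $\alpha_1=A/c$. So the equations with $k=1$ and $k=K-1$ are

$$\sum_j\gamma_ju_j=A+\lambda,\qquad \sum_j\gamma_j\prod_{i\ne j}u_i=1+A\lambda.\tag{18}$$

It suffices to choose the weights so that the following holds.

> **(D)** If $u\in\mathcal V\cap\overline{\mathbb D}^K$ and some $|u_j|=1$, then $u\in\mathbb T^K$.

To see this, note that $\mathcal V$ is defined by $K-1$ equations, so it contains an irreducible algebraic curve through $u_*$. Let $\iota$ be the normalization map of this curve. It is proper and has finite fibres. Let $\mathcal S$ be a connected component of $\iota^{-1}(\mathbb D^K)$ containing a preimage of $u_*$.

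The Riemann surface $\mathcal S$ carries a nonconstant bounded analytic function, so its universal cover is a map $\Pi:\mathbb D\to\mathcal S$. Put $(U_1,\dots,U_K)=\iota\circ\Pi$, normalized to take the value $u_*$ at $0$. Then (17) follows from (18).

Radial limits exist almost everywhere. Suppose one of them lay in $\mathbb D^K$. By properness and finiteness of the fibres, the image of that radius under $\Pi$ would converge in $\mathcal S$. Lifting through an evenly covered neighbourhood, the radius would then converge inside $\mathbb D$, which is absurd. So every radial limit lies on the boundary of the polydisc, and by (D) it lies in $\mathbb T^K$. Thus each $U_j$ is inner.

We now prove (D) in each of the three cases.

### 6.2 Case (a)

Take $c$ from (a), put $\delta_j=\gamma_j/c-1$, and let $m_S=1$ for $2\le|S|\le K-2$. Set $f_0=\alpha_0=1$, $f_K=\lambda$ and $\alpha_K=0$. On $\mathcal V$ we have the Schur–Cohn type identities

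$$f_k(u)-\lambda\overline{f_{K-k}(u)}=(1-|\lambda|^2)\alpha_k,\qquad 0\le k\le K.$$

Let $x\in\mathbb T$, $C(x)=\sum_k\alpha_kx^k$ and $\hat u_j=\prod_{i\ne j}u_i$. Multiplying by $x^k$ and summing gives

$$(1-|\lambda|^2)C(x)=\prod_j(1+xu_j)-\lambda\prod_j(x+\bar u_j)+E,\tag{19}$$

where

$$E=\sum_j\delta_j\big[xu_j(1-|\hat u_j|^2)+x^{K-1}\hat u_j(1-|u_j|^2)\big].$$

On the closed polydisc,

$$|E|\le(1-|\lambda|)\sum_j|\delta_j|\big(|u_j|+|\hat u_j|\big)\le(1-|\lambda|^2)\sum_j|\delta_j|.$$

At $u=u_*$, the two products in (19) have the same modulus, and it is at least $\prod_j(1-\kappa_j)$. Hence

$$(1+\kappa)|C(x)|\ge\prod_j(1-\kappa_j)-\sum_j|\delta_j|(\kappa_j+\kappa/\kappa_j)>(1+\kappa)\sum_j|\delta_j|,$$

where the strict inequality is (a).

Now take $u$ as in (D), with $|u_j|=1$, and put $x=-\bar u_j$. Both products in (19) vanish, so $(1-|\lambda|^2)|C(x)|\le(1-|\lambda|^2)\sum_i|\delta_i|$. This forces $|\lambda|=1$, and so $u\in\mathbb T^K$.

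### 6.3 Case (b)

Here $\mathcal V$ is defined by (18). Let $F(u)=\sum_j\gamma_ju_j-A-u_1u_2u_3$.

By (7) and (b), $F$ is positive at every point of $\{\pm1\}^3$ with at most one minus sign. Since $F(-u)=-2A-F(u)$, it is negative at the other four points.

Fix $u_3=\omega\ne0$ and put $\mu(\omega)=\gamma_3\omega-A$. Both equations in (18) are affine in $u_1$. Eliminating $u_1$ shows that $u_2$ is a root of

$$\begin{aligned}r_\omega(z)&=(\gamma_2z+\mu(\omega))(\gamma_2+\mu(1/\omega)z)-(\gamma_1-\omega z)(\gamma_1z-1/\omega)\\&=p(\omega)z^2+q(\omega)z+p(1/\omega),\end{aligned}$$

where $p(\omega)=\gamma_2\mu(1/\omega)+\gamma_1\omega$ and $q(\omega)=\mu(\omega)\mu(1/\omega)+\gamma_2^2-\gamma_1^2-1$.

The expression $4p(\omega)p(1/\omega)-q(\omega)^2$ is a real polynomial $\Delta(t)$ of degree at most two in $t=(\omega+1/\omega)/2$. For $\omega=\pm1$, the signs of $F$ give

$$\Delta(\omega)=r_\omega(1)\,r_\omega(-1)=-\prod_{\epsilon_1,\epsilon_2=\pm1}F(\epsilon_1,\epsilon_2,\omega)>0 .$$

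For $\omega=\kappa_3$, the polynomial $r_\omega$ has the real root $\kappa_2$, so $\Delta(\cosh R_3)\le0$.

If $\Delta$ were nonpositive somewhere in $(-1,1)$, its derivative would be successively negative, positive and negative. That is impossible for an affine function, so $\Delta>0$ on $[-1,1]$.

For $|\omega|=1$, $q$ is real and $p(1/\omega)=\overline{p(\omega)}$. The roots of $r_\omega$ are therefore $(-q\pm i\sqrt\Delta)/(2p)$, and both have modulus one. So $|u_3|=1$ implies $|u_2|=1$. The hypothesis is symmetric in the indices, and (D) follows.

### 6.4 Case (c)

*The weights.* Let $c=\sum_j\gamma_j$ and $\epsilon=\delta/K^2$. Arrange arcs of lengths $\gamma_i/c-(K-1)\epsilon$ consecutively to form a circle. Each arc covers at most half of it. For $i\ne j$, let $g_{ij}$ be $\epsilon$ plus the length of the part of arc $i$ whose antipode lies in arc $j$. Then

$$g_{ij}=g_{ji}\in[\epsilon,1],\qquad \sum_{j\ne i}g_{ij}=\gamma_i/c .$$

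Take $m_S=\sum_{i\in S,\,j\notin S}g_{ij}$. Expanding shows that

$$\sum_{k=1}^{K-1}f_k(u)x^{K-k}=x\prod_l(x+u_l)\sum_{i<j}\frac{g_{ij}(u_i+u_j)}{(x+u_i)(x+u_j)}.\tag{20}$$

Suppose that no $r_0$ guarantees (D). Then there are instances with all $\kappa_j\to0$, hence all $\alpha_k\to0$, and points $u^{(n)}$ that violate (D). After passing to a subsequence and relabelling, the weights converge, $|u_1^{(n)}|=1$, and $u^{(n)}\to u$. For the limiting weights, $f_k(u)=0$ for all $k$. So the rational function $\sum_{i<j}$ in (20) vanishes identically.

*The limit lies on the torus.* If some $u_i=0$, the residue of this function at $x=0$ is $\sum_{u_i=0,\,u_j\ne0}g_{ij}$, which is positive because $u_1\ne0$. If a nonzero value is repeated among the $u_i$, the function has a double pole. Both are impossible, so the $u_i$ are nonzero and distinct.

At any point with nonzero distinct coordinates, putting $x=-u_i$ in (20) gives

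$$\sum_kf_k(u)(-u_i)^{K-k}=s_i(u)\,u_i\prod_{l\ne i}(u_l-u_i),\qquad s_i(u)=\sum_{j\ne i}g_{ij}\frac{u_i+u_j}{u_i-u_j}.\tag{21}$$

So $s_i(u)=0$ at the limit point; these are equilibrium equations of Stieltjes type. Since $|u_1|=1$,

$$0=\operatorname{Re}s_1(u)=\sum_{j\ne1}g_{1j}\frac{1-|u_j|^2}{|u_1-u_j|^2}.$$

Every term is nonnegative, so $u\in\mathbb T^K$.

*The contradiction.* We have $f_k(1/u)=f_{K-k}(u)/\lambda$, and all coefficients are real. Hence the coordinatewise reflection $1/\overline{u^{(n)}}$ lies in the same set $\mathcal V$ as $u^{(n)}$.

These two points are distinct, have the same first coordinate, and both tend to $u$. A subsequence of their normalized differences therefore tends to a vector $(u_j\zeta_j)_j\ne0$ with $\zeta_1=0$ that is annihilated by every $df_k(u)$.

By (21), this vector is also annihilated by every $ds_i(u)$. On the torus, that condition reads

$$\sum_{j\ne i}\frac{2g_{ij}}{|u_i-u_j|^2}(\zeta_i-\zeta_j)=0\qquad\text{for all }i.$$

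This is the Laplacian of a complete graph with positive weights, so $\zeta$ is constant. As $\zeta_1=0$, we get $\zeta=0$, a contradiction. This proves Proposition 7. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Take the functions from Proposition 7 and put

$$H_j=w_j(U_j-\kappa_j)\,U/U_j .$$

Let $w=\sum_jw_j$. Since $\theta_j=\kappa w_j$, (7) gives $w=A+1/\kappa$. So (17) yields

$$\sum_jH_j=wU-1-AU=U/\kappa-1 .$$

Thus (14) holds, with $\Sigma_{jj}=w_j^2(1-\kappa_j^2)=P_j-\tau w_j^2$ and $\sum_{i,j}\Sigma_{ij}=V-1$. Lemma 6 gives the stated point.

Balance says that $\sum_jw_j(1-\kappa_j^2)=2\sinh R$. So for $b_j=w_j/w$, both sides of (3) equal $2w\sinh R$.

For the converse statement, let $\tau=0$ and use the same $b$. Then $\sum_jP_j/b_j$ equals the right side of (13), and $\Theta b_j=\kappa w_j$. This forces equality in (13), and hence in (8) for the given $\gamma$. Now apply part 3 of Lemma 5. ∎

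The achievability argument also covers $K=2$ with $\gamma_1=\gamma_2$. In that case $A=1$, and direct expansion verifies (17) for

$$U_1=\frac{\kappa_1-z}{1-\kappa_1z},\qquad U_2=\frac{\kappa_2+z}{1+\kappa_2z}.$$

**Proof of Theorem 4.** We begin with two observations.

*The bound $\bar C$.* Let $\Psi(R)$ be the maximum of the right side of (4) over nonnegative rates with sum $R$. Each summand is strictly concave, with infinite slope at zero. So for $R>0$ the maximizer is unique, has positive coordinates, and is characterized by $P_j=\nu^2V_j(V_j-1)$ for some $\nu>0$. At the maximizer, $\Psi(R)=\nu\sum_j(V_j-1)$.

The function $\Psi$ is concave and bounded, with $\Psi(0)=0$ and infinite slope at zero. Hence $\Psi(R)-2\sinh R$ changes sign exactly once on $(0,\infty)$, at $\bar C$. It follows that $\bar C$ and its maximizer depend continuously on $P$, and that they form the unique solution of (5) with $\tau=0$.

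*Solutions of (5).* For any solution of (5), the quantities in Theorem 3 are $w_j=\nu V_j$ and $\gamma_j=\nu\sqrt{V_j}$, and $\gamma$ is balanced. Take $b_j\propto V_j$. For any rate vector $(R'_j)$ with the same sum $R$, the AM–GM inequality gives

$$\sum_jb_je^{-2R_j'}\ge K\Big(\kappa^2\prod_jb_j\Big)^{1/K}=\sum_jb_j\kappa_j^2 .$$

So (3) shows that $B^*(R)$ is at most the right side of (6). Consequently (6) holds whenever Theorem 3 applies to the solution. If in addition $\tau=0$, then $C_{\rm sum}=\bar C$.

**(i)** For $0<R\le\bar C$, system (5) has a solution with $V_j=e^{2R/K}$. All $\gamma_j$ are then equal, so (a) holds for $K\ge3$. For $K=2$, use the explicit functions given above. Substituting in (6) gives the formula.

**(ii)** On the part of the hypersurface with positive rates, $\gamma_j=\sqrt{P_j/(V_j-1)}$ is balanced. Consider the curve $R_j=\frac12\log(1+P_j/c^2)$, for $c>0$. On it, (4) holds strictly for large $c$ and fails for small $c$. So the curve meets the hypersurface, at a point where all $\gamma_j=c$.

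Condition (a) holds in a neighbourhood of that point, so the nearby points of the hypersurface lie in $\mathcal C$. They are boundary points, because scaling them up violates (4).

**(iii)** At equal powers, (a) holds for the solution of (5) with $\tau=0$. By continuity it holds in a neighbourhood.

**(iv)** Fix $0<R\le\bar C$. For $\sigma\in[0,1]$, let $V_j$ be the positive root of $V_j^2-\sigma V_j=yP_j$, where $y>0$ is determined by $\prod_jV_j=e^{2R}$. Put $\nu=\sqrt{\sigma/y}$.

The quantity $\nu\sum_j(V_j-1)$ is continuous in $\sigma$. It equals $0$ at $\sigma=0$, and it equals $\Psi(R)\ge2\sinh R$ at $\sigma=1$. So some $\sigma\in(0,1]$ satisfies the equations in (5), with $\tau=1/\sigma-1$.

The numbers $V_j^2-\sigma V_j$ are proportional to $\pi_j$. Therefore, as $R\to\infty$, uniformly in $s$ and $\sigma$,

$$V_j\to\infty,\qquad \frac{\gamma_j}{\sum_i\gamma_i}\to\frac{\pi_j^{1/4}}{\sum_i\pi_i^{1/4}}.\tag{22}$$

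Under the strict polygon inequality, it follows that $V_j>1$ and (c) hold for all $R\ge R_0(\pi)$. This proves (6). Since $\bar C(s\pi)\to\infty$ as $s\to\infty$, it also proves $C_{\rm sum}=\bar C$ for large $s$.

Under the reverse strict inequality, suppose that $C_{\rm sum}=\bar C$. Since $\mathcal C$ is compact, the unique maximizer for $\bar C$ must belong to it. Theorem 3 then gives

$$2\max_j\gamma_j\le\sum_j\gamma_j+1+A.$$

As $s\to\infty$, we have $A\le(\max_j\kappa_j)\sum_j\gamma_j=o(\sum_j\gamma_j)$ and $\sum_j\gamma_j\ge\sinh R/\max_j\sinh R_j\to\infty$. For large $s$ this contradicts (22). ∎

**The example.** For $P=(289/27,\,578/9,\,578/9)$, system (5) is solved by

$$(V_1,V_2,V_3)=(4,9,9),\qquad \nu=17/18,\qquad \tau=0,\qquad R=\log18 .$$

Here $\gamma=(34,51,51)/18$ and $A=50/18$. Condition (b) reads $102/18<104/18$, which holds. Hence $C_{\rm sum}=\log18$.
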